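\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\height}{ht}

\title{Transitive lifting functions for fibrations and manifold bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
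A transitive lifting function for a Hurewicz fibration is a strict action of the Moore path category of its base on its total space. Every fibration is fibre homotopy equivalent to one that has such an action. We consider the problem, which dates from the 1950s, of finding an action on the given fibration itself. We first construct a Hurewicz fibration, from a compact subset of $\R^3$ onto the unit interval, that admits none. We then prove that every fibre bundle over a CW complex whose fibre is a closed connected topological manifold does admit one. Finally we show that a transitive lifting function for a circle bundle is flat as soon as it is regular. In particular the Hopf fibration $S^3 \to S^2$ has transitive lifting functions and regular lifting functions, but no lifting function that is both.

\medskip\noindent
\textbf{Keywords:} Hurewicz fibration, transitive lifting function, Moore path, split fibration, flat bundle, Mather--Thurston theorem

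\smallskip\noindent
\textbf{2020 Mathematics Subject Classification:} 55R05, 55R10, 57R32, 18N40
\end{abstract}

\section*{Introduction}

A map $p\colon E \to B$ is a fibration in the sense of \citet{Hurewicz55} precisely if it has a lifting function, which lifts paths $\gamma$ in $B$ continuously in $\gamma$ and in the initial point $e$. Write $e \cdot \gamma$ for the endpoint of the lift. The lifting function is called \emph{transitive} if
\[
(e \cdot \gamma) \cdot \delta = e \cdot (\gamma\delta)
\]
for all composable Moore paths $\gamma$ and $\delta$. Transitivity is the topological counterpart of a splitting of a Grothendieck opfibration. Indeed a splitting is an action of the internal category of arrows of the base (\citealp{Street74}), and a transitive lifting function is an action of the internal category of Moore paths. Transitivity, in the weaker form that concerns loops only, is the hypothesis under which \citet{Brown59} constructs twisted tensor products. The strong form is used in the classification of fibrations (\citealp{Stasheff74}; \citealp{May75}). The aim of this paper is to decide whether transitive lifting functions always exist, both for fibrations in general and for bundles of closed manifolds.

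The positive results in the literature either change the fibration or weaken the equation. Every fibration is fibre homotopy equivalent to its Moore path fibration, which has a transitive lifting function (Section~3 of \citealp{May75}), and every fibration carries an action of Moore paths up to coherent homotopies (see \citealp{Stasheff11}). The closest negative result is that of \citet{Schlesinger58}, which concerns bundles whose paths are required to act by elements of the structure group. Roughly, it says that if this group has no small subgroups then transitivity forces a reduction to a totally disconnected subgroup. The subject was taken up again by \citet{West67}.\footnote{Our account of these two notes is second-hand, and no result from either is used below.} This obstruction does not apply to lifting functions, for which paths may act by arbitrary continuous maps of the fibres. \citet{Barthel-Riehl13} remark that transitivity is a more restrictive structure. But to our knowledge no fibration has been shown to lack it, and it has not been known whether the Hopf fibration has it.

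We prove the following. A lifting function is called \emph{regular} if it lifts constant paths to constant paths, and \emph{flat} if $e \cdot \gamma$ depends only on the homotopy class of $\gamma$.
\begin{enumerate}[label=(\alph*)]
\item There is a Hurewicz fibration $E \to [0,1]$, with $E \subset \R^3$ compact and with contractible fibres, that has no transitive lifting function (Theorem~\ref{counterexample}).
\item Every fibre bundle over a CW complex whose fibre is a closed connected topological manifold has a transitive lifting function (Theorem~\ref{existence}).
\item Every regular transitive lifting function for a circle bundle is flat (Theorem~\ref{rigidity}).
\end{enumerate}
Thus the general existence problem has a negative answer, while for manifold bundles the answer is positive whatever their characteristic classes. By (c) the lifting functions of (b) cannot in general be taken regular. For oriented circle bundles over closed oriented surfaces, the exact obstruction to regularity is the Milnor--Wood inequality (Corollary~\ref{main corollary}).

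It may be useful to say why (b) is not a consequence of the existence of smooth connections. Parallel transport along smooth paths is transitive, but it is continuous for the uniform topology on paths only if the connection is flat. Near a point of non-zero curvature, a loop of diameter $\varepsilon$ that is run through about $\varepsilon^{-2}$ times has holonomy of order one. Our lifting functions avoid this by being irreversible. A moving wall collapses part of the fibre, and a drift, which runs even when the path stands still, fills it up again. The drift makes the lifting function irregular.

\section*{Outline}

In Section~\ref{transports section} we recall transitive lifting functions, which we call \emph{transports} for short, and show that they can be pulled back and glued. Section~\ref{counterexample section} proves (a). There a sequence of sheets accumulates on a square, and forces lifts in the square to descend by at least the distance covered in the base. Transitivity turns this distance into the variation of the path, which is not continuous.

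The next three sections prove (b). Section~\ref{sweeping section} describes the wall and the drift in a bundle of intervals. In Section~\ref{cones section} they are used to extend flat bundles, together with their transports, over certain cones. Section~\ref{existence section} combines this with theorems of Mather and Thurston, and with the simplicity of homeomorphism groups, to produce a transport on a universal bundle.

Section~\ref{rigidity section} proves (c), and depends only on Section~\ref{transports section}. Assuming that some contractible loop acts non-trivially, we find ever smaller paths that stretch ever smaller intervals. Their infinite concatenation is a path at which the transport is discontinuous. We end with some consequences and with the cases that remain open.

\subsection*{Conventions and notation}

Regarding paths:
\begin{enumerate}[label=-]
\item We write $I = [0,1]$ and $t^+ = \max(t,0)$.
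\item A \emph{path} in $B$ is a Moore path, that is, a length $r = |\gamma| \geq 0$ together with a map $\gamma\colon [0,\infty) \to B$ that is constant on $[r,\infty)$. Paths form a subspace $MB \subset [0,\infty) \times B^{[0,\infty)}$, where the second factor has the compact-open topology.
\item The concatenation $\gamma\delta$ runs through $\gamma$ first. We write $\bar\gamma$ for the reverse of $\gamma$ and $1_b$ for the path of length $0$ at $b$.
\item For $0 \leq s \leq t \leq |\gamma|$ we regard $\gamma|_{[s,t]}$ as a path of length $t-s$. It depends continuously on $(\gamma,s,t)$.
\end{enumerate}
Regarding spaces:
\begin{enumerate}[label=-]
\item Bundles are locally trivial. Manifolds are topological, and `closed' means compact without boundary.
\item For compact Hausdorff $F$ the group $\Homeo(F)$ has the compact-open topology. Given a topological group $G$, we write $G^\delta$ for the underlying discrete group.
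\item We work with ordinary topological spaces. The results also hold for compactly generated spaces: continuity survives $k$-ification, and our negative arguments involve only metrisable spaces.
\end{enumerate}

\section{Transports} \label{transports section}

We begin with the definition, which is that of Section~3 of \citet{May75}, and with the two formal properties that are needed later.

\begin{definition} \label{transport}
Let $p\colon E \to B$ be a map, and let $E \times_B MB$ be the space of pairs $(e,\gamma)$ with $p(e) = \gamma(0)$. A \emph{transitive lifting function}, or \emph{transport}, for $p$ is a continuous map $E \times_B MB \to E$, written $(e,\gamma) \mapsto e \cdot \gamma$, such that
\[
p(e \cdot \gamma) = \gamma(|\gamma|), \qquad e \cdot 1_{p(e)} = e \qquad\text{and}\qquad (e \cdot \gamma) \cdot \delta = e \cdot (\gamma\delta).
\]
It is \emph{regular} if $e \cdot \gamma = e$ for constant paths $\gamma$ of any length. It is \emph{flat} if $e \cdot \gamma = e \cdot \gamma'$ whenever $\gamma$ and $\gamma'$ are homotopic relative to their endpoints.
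\end{definition}

We call $t \mapsto e \cdot \gamma|_{[0,t]}$ the \emph{lift} of $\gamma$ at $e$. These lifts show that a map with a transport is a Hurewicz fibration. Notice that flat transports are regular.

\subsubsection*{Pulling back and gluing}

\begin{lemma} \label{pullback}
A transport for $p\colon E \to B$ induces a transport for the pullback of $p$ along any map $g\colon A \to B$, which is regular or flat if the given one is.
\end{lemma}
\begin{proof}
Set $(a,e) \cdot \gamma = (\gamma(|\gamma|),\, e \cdot (g \circ \gamma))$.
\end{proof}

\begin{lemma} \label{gluing}
Let $(U_i)$ be an open cover of $B$. Transports for the restrictions $p^{-1}U_i \to U_i$ that agree over the intersections $U_i \cap U_j$ extend uniquely to a transport for $p$.
\end{lemma}
\begin{proof}
Write $\gamma = \gamma_1 \dotsm \gamma_n$ with each $\gamma_k$ contained in some $U_{i_k}$. We are forced to set $e \cdot \gamma = (\dotsb(e \cdot \gamma_1)\dotsb) \cdot \gamma_n$. Any two subdivisions have a common refinement, so this is well defined, and the three equations follow. To check continuity, take the $\gamma_k$ to be of equal length. They then depend continuously on $\gamma$, and the same $n$ and $U_{i_1}, \dotsc, U_{i_n}$ can be used for all paths near $\gamma$.
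\end{proof}

\subsubsection*{Flat bundles}

A bundle with fibre $F$ is called \emph{flat} if it is equipped with an atlas whose transition functions are locally constant. Equivalently, it is given as $\tilde B \times_\Gamma F$, where $\tilde B \to B$ is a principal covering whose discrete group $\Gamma$ acts on $F$. The product transports in the charts glue to a flat transport, which is given by path lifting in $\tilde B$. The converse is standard as well.

\begin{lemma} \label{flat}
A bundle over a CW complex that has a flat transport admits the structure of a flat bundle.
\end{lemma}
\begin{proof}
Each map $e \mapsto e \cdot \gamma$ is a homeomorphism of fibres, with inverse $e \mapsto e \cdot \bar\gamma$. Cover the base by contractible open sets $U$. A contraction of $U$ gives paths $\gamma_u$ from a fixed point of $U$ to $u \in U$, depending continuously on $u$, and hence a chart $(u,e) \mapsto e \cdot \gamma_u$. The transition function between two such charts is given by transport along $\gamma_u \overline{\gamma'_u}$. The homotopy class of this path is locally constant in $u$.
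\end{proof}

\section{Not every fibration has a transport} \label{counterexample section}

The total space of our example consists of a square together with countably many sheets that converge to parts of it. The upper edges of these sheets approximate every $1$-Lipschitz function.

\begin{construction} \label{fan}
The $1$-Lipschitz functions $I \to I$ form a compact metric space under the supremum norm. Choose a sequence $u_1, u_2, \dotsc$ in this space such that each of its points is the limit of a subsequence. Let $u_\infty$ be the constant function $1$, and put $q_n = 1/n$ and $q_\infty = 0$. For $1 \leq n \leq \infty$ the $n$th \emph{sheet} is
\[
S_n = \{ (b, y, q_n y) \mid b \in I \text{ and } 0 \leq y \leq u_n(b) \} \subset \R^3.
\]
Let $E$ be the union of the sheets. Define $p\colon E \to I$ and the \emph{height} $\height\colon E \to I$ by $p(b,y,z) = b$ and $\height(b,y,z) = y$.
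\end{construction}

The space $E$ is compact, since it is a continuous image of the closed subset $\{(b,y,q_n) \mid y \leq u_n(b)\}$ of $I^3$. Each fibre of $p$ is a union of segments with a common endpoint, so it is contractible. On the points of positive height the function $z/y$ is continuous and takes values in the totally disconnected set $\{q_n\}$. Hence \emph{a path in $E$ of everywhere positive height stays in one sheet}.

\begin{proposition}
The map $p$ is a Hurewicz fibration.
\end{proposition}
\begin{proof}
Consider a map $(b,y,z)\colon A \to E$ and a homotopy $b_t\colon A \to I$ with $b_0 = b$. Put
\[
y_t = (y - |b_t - b|)^+ \qquad\text{and}\qquad z_t = z\,y_t/y,
\]
where $z_t = 0$ if $y = 0$. Since $0 \leq z_t \leq y$, the function $z_t$ is continuous also where $y$ vanishes. If $y \leq u_n(b)$ then $y_t \leq u_n(b_t)$, because $u_n$ is non-negative and $1$-Lipschitz. So $(b_t,y_t,z_t)$ lies in $E$, and it is the required lift.
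\end{proof}

\begin{theorem} \label{counterexample}
The Hurewicz fibration $p\colon E \to I$ of Construction~\ref{fan} has no transitive lifting function.
\end{theorem}
\begin{proof}
Assume that $p$ has a transport. Let $e = (b,y,0) \in S_\infty$, and let $\gamma$ be a path from $b$ to $b'$ whose lift at $e$ has positive height throughout. Then $e \cdot \gamma \in S_\infty$, and we claim that
\begin{equation} \label{descent}
\height(e \cdot \gamma) \leq \height(e) - |b' - b|.
\end{equation}
Consider the $1$-Lipschitz function $u(c) = (y - |c - b|)^+$, and choose a subsequence $u_{n_k}$ that converges to $u$. The points $e_k \in S_{n_k}$ over $b$ of height $u_{n_k}(b)$ converge to $e$. By continuity of the transport, the lifts of $\gamma$ at $e_k$ converge uniformly to the lift at $e$. For large $k$ they therefore have positive height throughout, and stay in $S_{n_k}$. Hence $\height(e_k \cdot \gamma) \leq u_{n_k}(b')$, and in the limit $\height(e \cdot \gamma) \leq u(b')$. As the left-hand side is positive, this is \eqref{descent}.

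Now take $e = (0,1,0)$. Let $\gamma_n$ be a loop of length $1/n$ in $[0,1/n]$ that runs $n$ times from $0$ to $1/n$ and back. Every neighbourhood of $1_0$ in $MI$ contains all initial segments of $\gamma_n$ once $n$ is large. Since $e \cdot 1_0 = e$, the lift of $\gamma_n$ at $e$ then has positive height throughout. By transitivity we can apply \eqref{descent} to each of the $2n$ legs of $\gamma_n$ in turn. This gives $\height(e \cdot \gamma_n) \leq 1 - 2$, a contradiction.
\end{proof}

The maps equipped with a transport are the algebras of the Moore path monad, and every Hurewicz fibration is a retract of a free such algebra; see Section~3 of \citet{Barthel-Riehl13}. So we obtain the following.

\begin{corollary}
The class of maps that admit an algebra structure for the Moore path monad is not closed under retracts.
\end{corollary}

\section{Sweeping transports} \label{sweeping section}

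Here we construct irreversible transports on bundles of intervals. The running minimum that appears below is the one-sided reflection map of \citet{Skorokhod61}. It is the simplest sweeping process in the sense of \citet{Moreau77}, and a standard example of hysteresis (\citealp{Krasnoselskii-Pokrovskii89}). On its own it leaves a gap behind a retreating wall, so it cannot act on a closed manifold. We fill the gap by means of a drift.

Throughout this section $Z$ is a space, and the product bundle $Z \times I \to Z$ is equipped with a transport of the form
\[
(b,y) \cdot \gamma = \bigl(\gamma(|\gamma|), h_\gamma(y)\bigr),
\]
in which every $h_\gamma$ is an increasing homeomorphism of $I$. Thus $h_{\gamma\delta} = h_\delta \circ h_\gamma$.

\begin{construction}[Sweeping transport] \label{sweeping}
Given a continuous function $w\colon Z \to I$, put
\[
J_w = \bigl\{ (b,y,z) \in Z \times I \times [0,\infty] \bigm| y \leq w(b), \text{ and } z = 0 \text{ or } y = w(b) \bigr\}.
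\]
The fibre of $J_w$ over $b$ is an arc. It consists of a \emph{reservoir} $z = 0$ and a \emph{queue} $y = w(b)$, which meet at the \emph{wall} $(w(b),0)$. We identify $J_w$ with $Z \times I$ by the homeomorphism
\begin{equation} \label{trivialisation}
(b,y,z) \mapsto \Bigl(b, \frac{y + z/(1+z)}{1 + w(b)}\Bigr).
\end{equation}
For a path $\gamma$ of length $r$ and $t \in [0,r]$ write $w_\gamma(t) = h_{\gamma|_{[t,r]}}\bigl(w(\gamma(t))\bigr)$. Define
\[
(b,y,z) \cdot \gamma = \bigl(\gamma(r),\, y',\, (z-r)^+\bigr),
\]
where
\begin{equation} \label{sweep}
y' = \begin{cases}
\min\bigl( h_\gamma(y),\ \min_{0 \leq t \leq r} w_\gamma(t) \bigr) & \text{if } z = 0; \\[3pt]
\min_{\min(z,r) \leq t \leq r} w_\gamma(t) & \text{if } y = w(b).
\end{cases}
\end{equation}
\end{construction}

In words, a point of the queue drifts towards the wall at unit speed and then enters the reservoir. From then on it is carried along by $h$, except that it is pushed down whenever the wall reaches it.

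\begin{proposition} \label{sweeping is a transport}
Construction~\ref{sweeping} defines a transport for $J_w \to Z$ that preserves both endpoints of the fibres.
\end{proposition}
\begin{proof}
If $z = 0$ and $y = w(b)$ then $h_\gamma(y) = w_\gamma(0)$, so the two cases of \eqref{sweep} agree. We always have $y' \leq w_\gamma(r) = w(\gamma(r))$, with equality if $z > r$. Hence the result lies in $J_w$. The two cases define closed subsets of $J_w \times_Z MZ$. On each of them $y'$ is continuous, since the minimum of a continuous function over a continuously varying compact interval is continuous. For $r = 0$ both cases give $y' = y$.

Next let $\delta$ be a path of length $s$ that starts at $\gamma(r)$. Then
\[
w_{\gamma\delta}(t) = h_\delta(w_\gamma(t)) \quad (0 \leq t \leq r) \qquad\text{and}\qquad w_{\gamma\delta}(r+t) = w_\delta(t) \quad (0 \leq t \leq s).
\]
The last coordinates of $((b,y,z) \cdot \gamma) \cdot \delta$ and $(b,y,z) \cdot (\gamma\delta)$ both equal $(z-r-s)^+$. We compare their middle coordinates.

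If $z > r$, then $(b,y,z) \cdot \gamma$ lies in the queue, with last coordinate $z - r$. Both middle coordinates are then the minimum of $w_{\gamma\delta}$ over $[\min(z,r+s), r+s]$.

If $z \leq r$, then $(b,y,z) \cdot \gamma$ lies in the reservoir, so that acting by $\delta$ gives the minimum of $h_\delta(y')$ and the values of $w_\delta$. As $h_\delta$ is increasing, it preserves minima. We obtain the minimum of $w_{\gamma\delta}$ over $[z,r+s]$ if $z > 0$, and the minimum of $h_{\gamma\delta}(y)$ and all values of $w_{\gamma\delta}$ if $z = 0$. This is \eqref{sweep} for $\gamma\delta$.

Finally, the endpoints $(b,0,0)$ and $(b,w(b),\infty)$ are sent to $(\gamma(r),0,0)$ and $(\gamma(r),w(\gamma(r)),\infty)$.
\end{proof}

\subsubsection*{Empty and full reservoirs}

The two extreme positions of the wall give simple formulas.

\begin{example} \label{empty}
If $w = 0$ then $y = 0$ throughout, and the transport is $z \mapsto (z - |\gamma|)^+$. This does not involve $h$. Using the coordinate $z/(1+z) \in I$, it defines a transport for $U \times I \to U$ over any space $U$, which we call the \emph{drift}.
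\end{example}

\begin{example} \label{full}
If $w = 1$ then $w_\gamma = 1$, and the transport is $(y,z) \mapsto (h_\gamma(y), (z - |\gamma|)^+)$. In this case we may vary the speed of the drift. For any continuous $a\colon Z \to I$ the formula
\[
(y,z) \mapsto \Bigl( h_\gamma(y),\ \bigl(z - \textstyle\int_0^{|\gamma|} a(\gamma(t))\,dt\bigr)^+ \Bigr)
\]
defines a transport for $J_1 \to Z$ that preserves the endpoints of the fibres. For $a = 0$ it corresponds under \eqref{trivialisation} to $x \mapsto \widehat{h_\gamma}(x)$. Here, for an increasing homeomorphism $h$ of $I$, we write
\[
\hat h(x) = \begin{cases} \tfrac12 h(2x) & \text{if } x \leq \tfrac12; \\ x & \text{if } x \geq \tfrac12. \end{cases}
\]
\end{example}

\section{Transports over cones} \label{cones section}

Moving the wall from the top of the reservoir to the bottom interpolates between a flat transport and the drift. In this section we use that to extend flat transports over cones.

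Let $F$ be a closed connected manifold of dimension $m \geq 1$, and put $G = \Homeo(F)$. Inside a chart $\R^m \subset F$ consider the annulus $N = \{ v \mid 1 \leq \|v\| \leq 2 \}$, which we identify with $S^{m-1} \times I$. Writing $\Homeo_+(I)$ for the group of increasing homeomorphisms of $I$, we define a continuous injective homomorphism
\[
\iota\colon \Homeo_+(I) \to G
\]
by letting $\iota(h)$ be $\id \times \hat h$ on $N$ and the identity elsewhere.

\begin{proposition} \label{cone}
Let $K$ be a CW complex with a subcomplex $L$, and let $E_K \to K$ be a flat bundle with fibre $F$. Assume that its restriction to $L$ is $\tilde L \times_H F$, where $H$ is a subgroup of $\Homeo_+(I)^\delta$ acting through $\iota$ and $\tilde L \to L$ is a principal $H$-covering. Then $E_K$ extends to a bundle with fibre $F$ over the mapping cone $X = K \cup CL$ that has a transport.
\end{proposition}
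\begin{proof}
\emph{Step 1: a trivialisation over $L$.} There is a continuous map $u \mapsto \psi_u$ from $\tilde L$ to $\Homeo_+(I)$ such that $\psi_{uh} = \psi_u \circ h$ for all $h \in H$. Indeed, such maps exist over evenly covered open sets. They can be combined by a partition of unity, because $\Homeo_+(I)$ is convex and precomposition with $h$ is affine.

The map $\psi$ trivialises the flat bundle $\tilde L \times_H I$. Its flat transport becomes a transport for $L \times I$, given by $h_\gamma = \psi_{u'} \circ \psi_u^{-1}$ for any lift of $\gamma$ from $u$ to $u'$. Likewise $[u,x] \mapsto \iota(\psi_u)(x)$ gives a trivialisation
\begin{equation} \label{over L}
E_K|_L \cong L \times F,
\end{equation}
under which a path $\gamma$ acts on $F$ by $\iota(h_\gamma)$.

\emph{Step 2: the open cone.} Realise $X$ by attaching $L \times [0,5]$ to $K$ along $L \times \{5\}$ and collapsing $L \times \{0\}$ to a point. Let $s$ be the coordinate in $[0,5]$. The open cone $C = \{s < 5\}$ is covered by the open sets
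\[
U_1 = \{s < 1\}, \qquad U_2 = \{0 < s < 3\} \qquad\text{and}\qquad U_3 = \{2 < s < 5\}.
\]
Pull back $h$ to $L \times (0,5)$, and put $w = \min(1,(s-1)^+)$ and $a = \min(1,(4-s)^+)$. Using \eqref{trivialisation}, we equip the product bundle $C \times I$ with
\begin{enumerate}[label=-]
\item the drift of Example~\ref{empty} over $U_1$;
\item the sweeping transport with wall $w$ over $U_2$;
\item the transport of Example~\ref{full} with speed $a$ over $U_3$.
\end{enumerate}
These agree on the overlaps, as $w = 0$ on $U_1 \cap U_2$ and $w = a = 1$ on $U_2 \cap U_3$. By Lemma~\ref{gluing} they define a transport for $C \times I$, which fixes $0$ and $1 \in I$. It therefore induces a transport for $C \times F$, acting on the second coordinate of $N = S^{m-1} \times I$ and fixing the other points of $F$. Over $\{4 < s < 5\}$ we have $a = 0$, so that there a path $\gamma$ acts on $F$ by $\iota(h_\gamma)$.

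\emph{Step 3: gluing.} Pull back $E_K$ and its flat transport along the retraction onto $K$ of the open set $U_4 = K \cup \{s > 4\}$. Over $U_4 \cap C = L \times (4,5)$, the trivialisation \eqref{over L} identifies the result with $C \times F$. By Steps 1 and 2 this identification respects the transports. So the two bundles glue to a bundle over $X$, which has a transport by Lemma~\ref{gluing}.
\end{proof}

\section{Every manifold bundle has a transport} \label{existence section}

We keep the notation of the previous section, and write $G_0 \subset G$ for the path component of the identity. We will show that a single cone as in Proposition~\ref{cone} turns $BG^\delta$ into $BG$.

\subsubsection*{Homeomorphism groups}

Three classical theorems are needed. The first is the one-dimensional case of the main result of \citet{Mather71}.

\begin{theorem}[Mather] \label{Mather}
The discrete group of compactly supported homeomorphisms of $\R$ is acyclic.
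\end{theorem}

The second is due to \citet{Thurston74}. For proofs see \citet{McDuff80} and Corollary~7.9 of \citet{Kupers19}.

\begin{theorem}[Thurston] \label{Thurston}
For a closed manifold $F$ and $G = \Homeo(F)$, the homotopy fibre of the canonical map $BG^\delta \to BG$ is acyclic. Hence this map induces isomorphisms on homology with coefficients in any local system on $BG$.
\end{theorem}

The third combines the work of \citet{Anderson58} and \citet{Fisher60} with the fragmentation theorem of \citet{Edwards-Kirby71}.

\begin{theorem}[Anderson, Fisher, Edwards--Kirby] \label{simple}
For a closed connected manifold $F$ of positive dimension, the group $G_0$ is simple.
\end{theorem}

Theorem~\ref{Thurston} identifies $BG$ with a plus-construction of $BG^\delta$. That a plus-construction can be obtained by coning off an acyclic space is a known device; see for instance \citet{Berrick-Casacuberta99}. Theorems~\ref{Thurston} and~\ref{simple} also appear in \citet{Freedman20}, where bundles are made flat by modifying their base. In the theorem below neither the base nor the fibre is modified.

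\subsubsection*{The existence theorem}

\begin{theorem} \label{existence}
Let $F$ be a closed connected topological manifold, and let $B$ be a space of the homotopy type of a CW complex. Every numerable bundle over $B$ with fibre $F$ has a transitive lifting function.
\end{theorem}
\begin{proof}
We may assume that $\dim F \geq 1$. Let $H \subset \Homeo_+(I)$ be the discrete group of those homeomorphisms that are the identity near $0$ and $1$. It is acyclic by Theorem~\ref{Mather}. Let $K = BG^\delta$ be the realisation of the nerve of $G^\delta$, and let $L = B(\iota H)$, which is an acyclic subcomplex of $K$.

Proposition~\ref{cone} extends the universal flat bundle over $K$ to a bundle $E_X$ over $X = K \cup CL$ that has a transport. Since $X$ is a CW complex, $E_X$ is numerable. So it is classified by a map $c\colon X \to BG$, whose restriction to $K$ is homotopic to the canonical map. We claim that $c$ is a weak homotopy equivalence.

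By van Kampen's theorem $\pi_1 X$ is the quotient of $G$ by the normal closure of $\iota H$. The group $\iota H$ is non-trivial, and it lies in $G_0$ because $\Homeo_+(I)$ is path connected. As $G_0$ is normal in $G$ and simple (Theorem~\ref{simple}), the normal closure is $G_0$. Hence $c$ induces an isomorphism from $\pi_1 X$ to $\pi_1 BG = G/G_0$.

Next let $\mathcal M$ be a local system on $BG$. Its pullback to the cone $CL$ is constant, say with value $M$. By excision and the acyclicity of $L$,
\[
H_*(X,K;c^*\mathcal M) \cong H_*(CL,L;M) = 0.
\]
So $K \to X$ induces an isomorphism on homology with coefficients in $c^*\mathcal M$. By Theorem~\ref{Thurston} so does the composite $K \to X \to BG$, and therefore so does $c$. Taking $\mathcal M = \Z[\pi_1 BG]$ and applying the Whitehead theorem to universal covers (of CW approximations) proves the claim.

Finally, a numerable bundle $E \to B$ with fibre $F$ is classified by a map $B \to BG$ (\citealp{Dold63}). By the claim and the assumption on $B$, this map is homotopic to $c \circ g$ for some $g\colon B \to X$. Thus $E$ is isomorphic to the pullback of $E_X$ along $g$, and it has a transport by Lemma~\ref{pullback}.
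\end{proof}

\begin{example}
The theorem applies to the Hopf fibrations $S^3 \to S^2$, $S^7 \to S^4$ and $S^{15} \to S^8$, to every proper smooth submersion with connected fibres, and to every principal bundle over a CW complex whose group is a compact connected Lie group. In the last case the transport is not claimed to be equivariant.
\end{example}

\section{Regular transports on circle bundles are flat} \label{rigidity section}

Every fibration over a metric space has a regular lifting function (\citealp{Hurewicz55}). In this final section we show that, for circle bundles, regularity and transitivity together imply flatness. Most of the work concerns the following situation, to which Theorem~\ref{rigidity} is reduced at the end. We assume given a regular transport
\[
(b,x) \cdot \gamma = \bigl(\gamma(|\gamma|), f_\gamma(x)\bigr)
\]
for the product bundle $\R^2 \times \R \to \R^2$, such that
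\begin{equation} \label{standing}
\text{every $f_\gamma$ is non-decreasing and satisfies $f_\gamma(x+1) = f_\gamma(x) + 1$.}
\end{equation}
In particular every $f_\gamma$ is surjective. By a \emph{disc} we mean an open round disc in $\R^2$, and by an \emph{interval} a compact interval in $\R$.

\begin{lemma} \label{speed}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $f_\gamma$ does not change when $\gamma$ is reparametrised linearly.
\item Given $b \in \R^2$ and $\varepsilon > 0$, there is a disc $W \ni b$ such that $|f_\ell(x) - x| < \varepsilon$ for all $x \in \R$ and all loops $\ell$ at $b$ in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\gamma$ have length $r$, and let $\gamma'$ be its linear reparametrisation of length $r'$, where $0 < r' < r$. Cut $\gamma'$ into $n$ pieces of equal length, and follow each piece by a constant path of length $(r - r')/n$. The resulting paths $\gamma_n$ have length $r$ and converge to $\gamma$. By regularity and transitivity $f_{\gamma_n} = f_{\gamma'}$, so $f_\gamma = f_{\gamma'}$ by continuity.

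(b) By continuity at $1_b$, periodicity and the compactness of $I$, the inequality holds for all loops of sufficiently small length in a sufficiently small disc. By (a) the restriction on the length can be dropped.
\end{proof}

\subsubsection*{Cuts}

The maps $f_\gamma$ may collapse intervals. To obtain injective maps we pull back one-sided germs instead.

\begin{definition}
A \emph{cut} is a pair $c = (x,\pm)$ of a real number $\ul c = x$ and a sign. Cuts are ordered lexicographically, with $(x,-) < (x,+)$. An interval $[s,t]$ \emph{contains} $(x,-)$ if $s < x \leq t$, and it contains $(x,+)$ if $s \leq x < t$. For a path $\gamma$ we put
\[
\gamma^*(x,-) = \bigl(\min f_\gamma^{-1}(x), -\bigr) \qquad\text{and}\qquad \gamma^*(x,+) = \bigl(\max f_\gamma^{-1}(x), +\bigr).
\]
If $\gamma$ runs from $b'$ to $b$, we regard $\gamma^*$ as sending cuts \emph{over} $b$ to cuts over $b'$.
\end{definition}

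The following properties are immediate from \eqref{standing} and the continuity of $f_\gamma$.
\begin{enumerate}[label=-]
\item The map $\gamma^*$ is strictly increasing and preserves signs, and $f_\gamma(\ul{\gamma^* c}) = \ul c$.
\item We have $(\gamma\delta)^* = \gamma^* \circ \delta^*$.
\item If an interval $J$ contains $\gamma^* c$, then $f_\gamma(J)$ contains $c$.
\end{enumerate}

\begin{definition}
Let $V$ be a disc and let $c$ be a cut over $b \in V$. We call $c$ \emph{$V$-fixed} if $\ell^* c = c$ for all loops $\ell$ at $b$ in $V$. We call $c$ \emph{singular} if it is not $W$-fixed for any disc $W \ni b$.
\end{definition}

\begin{lemma} \label{invariance}
Let $\alpha$ and $\beta$ be paths from $b'$ to $b$ in a disc $V$, and let $c$ be a cut over $b$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $c$ is $V$-fixed then $\alpha^* c = \beta^* c$.
\item The cut $c$ is $V$-fixed if and only if $\alpha^* c$ is.
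\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\bar\alpha^* \alpha^* c = c = \bar\alpha^* \beta^* c$, and $\bar\alpha^*$ is injective.

(b) If $c$ is $V$-fixed and $\ell$ is a loop at $b'$ in $V$, then $\ell^* \alpha^* c = (\ell\alpha)^* c = \alpha^* c$ by (a). Conversely assume that $\alpha^* c$ is $V$-fixed. Then so is $c_0 = \bar\alpha^* \alpha^* c$, by what we just showed. Moreover $\alpha^* c_0 = (\alpha\bar\alpha)^* \alpha^* c = \alpha^* c$, so that $c = c_0$.
\end{proof}

\subsubsection*{Localisation and expansion}

The next two lemmas will be applied in alternation. The first is a monodromy argument, which leads from a cut that is not fixed to a singular one.

\begin{lemma} \label{localisation}
Let $c$ be a cut over $b \in V$ that is not $V$-fixed. Then $\alpha^* c$ is singular for some path $\alpha$ in $V$ that ends at $b$.
\end{lemma}
\begin{proof}
Assume that there is no such path. We show that $\alpha^* c$ is then a locally constant function on the space of loops $\alpha$ at $b$ in $V$ of length $1$. This space is connected and contains the constant loop. By Lemma~\ref{speed}(a) it follows that $c$ is $V$-fixed, contrary to hypothesis.

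Fix such a loop $\alpha$, and write $c(t) = (\alpha|_{[t,1]})^* c$. By assumption $c(t)$ is $V_t$-fixed for some disc $V_t \ni \alpha(t)$. By Lemma~\ref{invariance}(b) so is $c(t')$, for all $t'$ in the component of $t$ in $\{ t' \in I \mid \alpha(t') \in V_t \}$. These components form an open cover of $I$. So there are times $0 = t_0 < \dotsb < t_n = 1$ and discs $W_1, \dotsc, W_n$ such that $\alpha_i = \alpha|_{[t_{i-1},t_i]}$ lies in $W_i$ and $c(t_i)$ is $W_i$-fixed.

For all loops $\beta$ near $\alpha$ the restrictions $\beta_i = \beta|_{[t_{i-1},t_i]}$ lie in $W_i$ too. For $0 < i < n$ let $\sigma_i$ be the straight path from $\beta(t_i)$ to $\alpha(t_i)$, which lies in $W_i \cap W_{i+1}$, and put $\sigma_0 = \sigma_n = 1_b$. Applying Lemma~\ref{invariance}(a) to the paths $\beta_i\sigma_i$ and $\sigma_{i-1}\alpha_i$ in $W_i$ gives
\[
\beta_i^* \sigma_i^* c(t_i) = \sigma_{i-1}^* \alpha_i^* c(t_i) = \sigma_{i-1}^* c(t_{i-1}).
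\]
Using this for $i = n, \dotsc, 1$ in turn, we find that $\beta^* c = c(0) = \alpha^* c$.
\end{proof}

The second lemma leads back from a singular cut to a cut that is not fixed. The important point is that the interval $J$ in its statement does not depend on $J'$.

\begin{lemma} \label{expansion}
Let $c$ be a singular cut over $b$, and let $V \ni b$ be a disc. There exist a cut $d$ over $b$ that is not $V$-fixed and an interval $J$ containing $c$ with the following property. For every interval $J'$ containing $d$ there is a loop $\ell$ at $b$ in $V$ such that $f_\ell(J') \supset J$.
\end{lemma}
\begin{proof}
Since $c$ is singular, either every disc containing $b$ has a loop $\ell$ at $b$ with $\ell^* c > c$, or every such disc has a loop with $\ell^* c < c$. The reflection $x \mapsto -x$ interchanges these cases, so we assume the first.

Choose a loop $\ell_0$ at $b$ in $V$ with $\ell_0^* c > c$. As $\ell_0^*$ preserves signs, the number $\varepsilon = \frac12(\ul{\ell_0^* c} - \ul c)$ is positive. Choose a disc $W \subset V$ as in Lemma~\ref{speed}(b), and a loop $\ell_1$ at $b$ in $W$ with $\ell_1^* c > c$. Write $f = f_{\ell_1}$ and $x_n = \ul{(\ell_1^n)^* c}$ for $n \geq 0$. Then
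\[
\ul c = x_0 < x_1 < x_2 < \dotsb \qquad\text{and}\qquad f(x_{n+1}) = x_n.
\]
The loop $\ell_1^n$ lies in $W$ and sends $x_n$ to $x_0$, so that $x_n < x_0 + \varepsilon$. Hence the $x_n$ converge to some $x_\infty \leq x_0 + \varepsilon$.

Put $d = (x_\infty,-)$. Then $c < d < \ell_0^* c$, so $\ell_0^* d > \ell_0^* c > d$, and $d$ is not $V$-fixed. Put $J = f([x_0,x_2])$. This interval contains $c$, because $[x_0,x_2]$ contains $\ell_1^* c$. Any interval $J'$ that contains $d$ includes $[x_n,x_{n+2}]$ for some $n$. Since $f^{n+1}([x_n,x_{n+2}]) = J$, we can take $\ell = \ell_1^{n+1}$.
\end{proof}

\begin{proposition} \label{loops act trivially}
Under assumption \eqref{standing}, $f_\ell = \id$ for every loop $\ell$ in $\R^2$.
\end{proposition}
\begin{proof}
Suppose not. Then there are a disc $V$ and a cut that is not $V$-fixed. By Lemma~\ref{localisation} there is a singular cut $c_1$, say over $b_1$.

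Given a singular cut $c_k$ over $b_k$, let $V_k$ be the disc of radius $2^{-k}$ centred at $b_k$. Lemma~\ref{expansion} supplies a cut $d_k$ over $b_k$ that is not $V_k$-fixed and an interval $J_k$ containing $c_k$. Shrinking $J_k$, we may assume that its length is at most $1/k$. Lemma~\ref{localisation} then supplies a path $\alpha_k$ in $V_k$, from some point $b_{k+1}$ to $b_k$, such that $c_{k+1} = \alpha_k^* d_k$ is singular. This defines all these data recursively.

Since $J_{k+1}$ contains $\alpha_k^* d_k$, the interval $f_{\alpha_k}(J_{k+1})$ contains $d_k$. By the choice of $d_k$ and $J_k$ there is a loop $\ell_k$ at $b_k$ in $V_k$ such that the path $\gamma_k = \alpha_k \ell_k$ satisfies
\[
f_{\gamma_k}(J_{k+1}) \supset J_k.
\]
By regularity and Lemma~\ref{speed}(a) we may assume that $|\gamma_k| = 2^{-k}$.

The points $b_k$ converge, say to $b_\infty$, and $V_k$ lies within distance $3 \cdot 2^{-k}$ of $b_\infty$. So there is a continuous path $\gamma$ of length $1$ with $\gamma(0) = b_\infty$ and $\gamma|_{[2^{-k},\,2^{1-k}]} = \gamma_k$ for all $k \geq 1$. Its final segments $\delta_k = \gamma_k \dotsm \gamma_1$ satisfy
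\[
f_{\delta_k}(J_{k+1}) \supset J_1.
\]
On the other hand the $\delta_k$ converge to $\gamma$ in $M\R^2$. By continuity of the transport and periodicity, the maps $f_{\delta_k}$ are uniformly equicontinuous. The lengths of the $J_{k+1}$ tend to $0$, and hence so do those of the $f_{\delta_k}(J_{k+1})$. This is impossible, because $J_1$ contains a cut and so has positive length.
\end{proof}

\subsubsection*{The rigidity theorem}

\begin{theorem} \label{rigidity}
Every regular transitive lifting function for a circle bundle, over any base, is flat.
\end{theorem}
\begin{proof}
Up to concatenation with constant paths, two homotopic paths in the base $B$ are the images, under a map $\R^2 \to B$, of two paths with the same endpoints. By regularity and Lemma~\ref{pullback} we may therefore assume that $B = \R^2$. The bundle is then $\R^2 \times \R/\Z$. By unique path lifting for $\R \to \R/\Z$, its transport lifts to a regular transport $f$ for $\R^2 \times \R$ that satisfies $f_\gamma(x+1) = f_\gamma(x) + 1$.

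The maps $f_\gamma$ need not be monotone, so consider
\[
g_\gamma(x) = \max_{y \leq x} f_\gamma(y) = \max_{x-1 \leq y \leq x} f_\gamma(y).
\]
This is continuous in $(\gamma,x)$, and it is the identity if $\gamma$ is constant. By the intermediate value theorem $f_\gamma$ maps $(-\infty,x]$ onto $(-\infty,g_\gamma(x)]$, and it follows that $g_{\gamma\delta} = g_\delta \circ g_\gamma$. So $g$ is a regular transport that satisfies \eqref{standing}.

By Proposition~\ref{loops act trivially} we have $g_\ell = \id$ for every loop $\ell$. If $f_\ell(x) < g_\ell(x)$ for some $x$, then $g_\ell$ would be constant on an interval to the right of $x$. Hence $f_\ell = \id$ as well. Finally, if $\gamma$ and $\gamma'$ have the same endpoints, then $f_{\gamma'} = f_{\gamma\bar\gamma\gamma'} = f_\gamma$, because both $\gamma\bar\gamma$ and $\bar\gamma\gamma'$ are loops.
\end{proof}

Together with Theorem~\ref{existence} this gives a complete answer for circle bundles.

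\begin{corollary} \label{main corollary}
Let $E \to B$ be a circle bundle over a CW complex.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It has a transitive lifting function.
\item It has a regular transitive lifting function if and only if its structure group reduces to $\Homeo(S^1)^\delta$.
\item If $B$ is a closed oriented surface of genus $g$ and the bundle is oriented, with Euler number $e$, then the conditions in \textup{(b)} hold if and only if $|e| \leq \max(0, 2g-2)$.
\end{enumerate}
In particular the Hopf fibration $S^3 \to S^2$ has transitive lifting functions, and none of them is regular.
\end{corollary}
\begin{proof}
Part (a) is a case of Theorem~\ref{existence}. Part (b) follows from Theorem~\ref{rigidity}, Lemma~\ref{flat} and the discussion preceding that lemma. The inequality in (c) characterises the oriented circle bundles over a surface that admit a flat structure, by \citet{Milnor58} and \citet{Wood71}.
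\end{proof}

\begin{remark}
Theorem~\ref{rigidity} fails for bundles of intervals. On $\{ (b,y) \mid 0 \leq y \leq 1 + b \} \to I$, the formula $y \mapsto \min(y, 1 + \min\gamma)$ defines a regular transport that is not flat. Here paths do not act surjectively, so cuts cannot be pulled back.
\end{remark}

\begin{remark}
Three questions are not answered by our methods.
\begin{enumerate}[label=-]
\item The fibration of Theorem~\ref{counterexample} is not claimed to be locally trivial, and Theorem~\ref{existence} uses that the fibre is a manifold. We do not know whether every bundle with compact metric fibre over a finite complex has a transport.
\item The transports of Theorem~\ref{existence} need not act injectively. We do not know when they can be chosen to act by homeomorphisms.
\item The proof of Theorem~\ref{rigidity} uses the order of $\R$. We do not know whether the theorem holds for closed manifold fibres of higher dimension.
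\end{enumerate}
\end{remark}

\end{document}
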